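# A short proof of the Guo–Lu stability theorem for almost perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Lu determined the maximum size of a $k$-uniform hypergraph with no isolated vertex and matching number at most $s$, when the number of vertices is slightly larger than $ks$. We give a short, self-contained proof by elementary counting. It also yields an explicit range and identifies the extremal hypergraphs.

## 1. Introduction

A *$k$-graph* $\mathcal F$ is a family of $k$-subsets, called *edges*, of a finite vertex set. A *matching* is a set of pairwise disjoint edges, and $\nu(\mathcal F)$ is the largest size of a matching. We call $\mathcal F$ *non-trivial* if every vertex lies in an edge.

Let $k\ge3$ and $s\ge1$, and write
$$m=ks+k-2,\qquad n=m+t,\qquad t\ge 2.$$
Split an $n$-set into parts $U$ and $T$ with $|U|=m$ and $|T|=t$. The following two $k$-graphs both contain all $k$-subsets of $U$.

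* For $\mathcal E_0$, fix a $(k-1)$-set $K\subseteq U$ and a vertex $x_0\in T$. Add the sets $K\cup\{x\}$ for all $x\in T$, and the sets $A\cup\{x_0\}$ for all $A\in\binom U{k-1}$ meeting $K$.
* For $\mathcal E_1$, fix $y\in U$. Add the sets $A\cup\{x\}$ for all $x\in T$ and all $A\in\binom U{k-1}$ containing $y$.

Both are non-trivial. In both, a matching covers at most one vertex of $T$, hence fewer than $k(s+1)$ vertices in all. So both have matching number at most $s$. Their sizes are
$$|\mathcal E_0|=\binom mk+\binom m{k-1}-\binom{m-k+1}{k-1}+t-1,\qquad 
|\mathcal E_1|=\binom mk+t\binom{m-1}{k-2}.$$

**Theorem 1.** *Let $k\ge3$, $s\ge1$ and $n=ks+k-2+t$, where $2\le t\le n/(6k^4)$. If $\mathcal F$ is a non-trivial $k$-graph on $n$ vertices with $\nu(\mathcal F)\le s$, then*
$$|\mathcal F|\le\max\{|\mathcal E_0|,|\mathcal E_1|\}.$$
*Equality holds only if $\mathcal F$ is isomorphic to $\mathcal E_0$ or $\mathcal E_1$.*

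The main theorem of Guo and Lu [5] asserts this bound for $s>s_0(k)$ and $ks+k\le n\le(1+\beta)ks+k-2$, for some $\beta=\beta(k)>0$. Their condition on $n$ says that $2\le t\le\beta ks$. Since $ks\le n$, Theorem 1 implies their theorem in full, with $\beta=1/(6k^4)$ and no separate condition on $s$.

### Previous results

Frankl [4] proved the case $t=2$ for large $s$ and posed a conjecture for fixed $t>2$. Singhal [9] generalized the case $t=2$ in another direction, to families with no small blocking set.

The proof of Guo and Lu [5] has four stages.

1. Shift $\mathcal F$ on most of its vertices while preserving non-triviality.
2. Find a large clique in the shifted family.
3. Saturate the family and apply a theorem of Guo, Lu and Peng on saturated $k$-graphs (quoted as [5, Theorem 3.2]) to obtain a clique on $m$ vertices.
4. Bound the remaining edges using the theorem of Shi, Frankl and Qian [8] on cross-intersecting families.

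The widest range I know of is in a recent preprint of Chi, Sun and Wang [1]. They prove the Erdős Matching Conjecture for fixed $k$ and large $s$. As a refinement, they determine the largest $k$-graphs with $\nu\le s$ and at least $k(s+1)$ non-isolated vertices for $k(s+1)\le n\le(\rho_k-o(1))s$. Here $\rho_k\in(k,k+\frac12)$ is the ratio at which the two constructions in that conjecture have equal limiting density. According to the outline in their introduction, on which this comparison relies, their method combines a sharp tail inequality for sums of i.i.d. random variables, approximate fractional covers, compactness, and a local analysis near the extremal families. We do not recover their wider range.

### What is new

The contribution is the proof, together with its explicit constant. The main observation is that we do not need to find a clique. We take $U$ to be the $m$ vertices of largest degree in the original hypergraph. A single double count, inequality (1) below, shows that the atypical vertices of $U$ are few and also have enough edges to be covered greedily. The resulting Lemma 2 replaces stages 1–3, including the Guo–Lu–Peng theorem. Lemma 3 then proves directly the case of the Shi–Frankl–Qian theorem that we need. No cited result is used in the proof.

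Several ingredients are familiar. Covering atypical vertices first is standard in work on perfect matchings; see, for example, [7]. The exchange in Step 3 below is a standard argument of the type going back to Daykin and Häggkvist [2]. Vertices are ordered by degree in [4, 5, 9], where the purpose is to control shifting. The final passage to cross-intersecting families follows [5].

## 2. Covering the vertices of largest degree

**Lemma 2.** *Let $k\ge3$ and $1\le t\le n/(6k^4)$, and let $\mathcal F$ be a $k$-graph on $n$ vertices with $|\mathcal F|\ge\binom{n-t}k$. Let $T$ consist of $t$ vertices of smallest degree, with ties broken arbitrarily, and let $U$ be the set of the other vertices. Then every matching with at most two edges extends to a matching that covers all but at most $k-1$ vertices of $U$.*

**Proof.** Put $D=\binom{n-1}{k-1}$, and let $d\le D$ be the smallest degree in $\mathcal F$ of a vertex of $U$. A *hole* is a $k$-subset of $U$ that is not an edge. A vertex of $U$ is *bad* if it lies in at least $D/(2k)$ holes. Let $b$ be the number of bad vertices.

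*Step 1: count the holes.* Every vertex of $T$ has degree at most $d$, so at most $td$ edges meet $T$. Since $|\mathcal F|\ge\binom{|U|}k$, there are at most $td$ holes. Counting incidences between bad vertices and holes gives $bD/(2k)\le ktd$, that is,
$$bD\le 2k^2td. \tag{1}$$
In particular, $b\le2k^2t$.

*Step 2: cover the bad vertices.* Start with the given matching. As long as some bad vertex $v$ is uncovered, add an edge through $v$ that is disjoint from the current matching.

To see that such an edge exists, note that $b\ge1$, so $d>0$ by (1). The current matching has at most $2+(b-1)\le2b$ edges. Any two vertices lie together in at most $\binom{n-2}{k-2}\le kD/n$ edges. By (1), the number of edges through $v$ that meet the current matching is therefore at most
$$2kb\cdot\frac{kD}{n}\le\frac{4k^4t}{n}\,d<d.$$
Since $v$ has degree at least $d$, a suitable edge exists.

We end with a matching $M$ of at most $b+2$ edges that covers all bad vertices.

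*Step 3: match the rest.* Let $W$ be the set of vertices of $U$ not covered by $M$, and put $q=\lfloor |W|/k\rfloor$. We have $|W|\ge n-t-k(2k^2t+2)$ and $t+2k+k^2\le(k+1)^2t\le k^3t$. Hence
$$k(q-k+1)>|W|-k^2\ge n-3k^3t\ge\Bigl(1-\frac1{2k}\Bigr)n. \tag{2}$$
In particular, $q\ge k$.

Choose $q$ disjoint $k$-subsets of $W$, called *blocks*, so that as few of them as possible are holes. It suffices to show that none is a hole, since we can then add all the blocks to $M$.

Suppose that a block $B$ is a hole. Form a $k\times k$ array whose first row is $B$. For the other rows, choose $k-1$ distinct further blocks uniformly at random, and write each in an independent, uniformly random order. The column through a given $v\in B$ is uniformly distributed over
$$\binom{q-1}{k-1}k^{k-1}\ \ge\ \frac{\bigl(k(q-k+1)\bigr)^{k-1}}{(k-1)!}\ \ge\ \Bigl(1-\frac1{2k}\Bigr)^{k-1}D\ >\ \frac D2$$
different $k$-sets containing $v$, where we used (2) and Bernoulli's inequality. Since $v$ is not bad, this column is a hole with probability less than $1/k$. So for some outcome none of the $k$ columns is a hole. Replacing the rows of that array by its columns reduces the number of blocks that are holes, a contradiction. ∎

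## 3. Cross-intersecting families

Two families are *cross-intersecting* if every member of one meets every member of the other.

**Lemma 3.** *Let $r,t\ge2$ and $m\ge r^4$, and put $S=\binom{m-1}{r-1}$ and $H=\binom mr-\binom{m-r}r$. Let $\mathcal A_1,\dots,\mathcal A_t$ be non-empty, pairwise cross-intersecting families of $r$-subsets of an $m$-set, with $\mathcal A_1$ a largest one. If $\sum_i|\mathcal A_i|\ge\max\{H,tS\}$, then one of the following holds:*

*(a) there is an $r$-set $K$ such that $\mathcal A_2=\dots=\mathcal A_t=\{K\}$ and every member of $\mathcal A_1$ meets $K$;*

*(b) some point lies in every member of every $\mathcal A_i$.*

**Proof.** Put $R=r^2\binom{m-2}{r-2}$. From $m\ge r^4$ and from inclusion–exclusion, respectively,
$$rR=\frac{r^3(r-1)}{m-1}\,S<S,\qquad H\ge rS-\binom r2\binom{m-2}{r-2}\ge rS-R. \tag{3}$$

Any two non-empty cross-intersecting families $\mathcal P,\mathcal Q$ of $r$-subsets of the $m$-set satisfy
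$$|\mathcal P|\le\Bigl|\bigcap\mathcal Q\Bigr|\cdot S+R. \tag{4}$$
Indeed, fix $Q\in\mathcal Q$. Every member of $\mathcal P$ contains some $y\in Q$. If $y\in\bigcap\mathcal Q$, we use that $y$ lies in at most $S$ members of $\mathcal P$. Otherwise some $Q'\in\mathcal Q$ avoids $y$. The members of $\mathcal P$ containing $y$ must also meet $Q'$, so there are at most $r\binom{m-2}{r-2}$ of them. Summing over $y\in Q$ gives (4).

Let $\mathcal B=\mathcal A_2\cup\dots\cup\mathcal A_t$. If $|\mathcal B|=1$, then (a) holds.

Next suppose that all members of $\mathcal A_1$ contain a point $y$. The hypothesis gives $|\mathcal A_1|\ge S$, so $\mathcal A_1$ consists of all $r$-sets containing $y$. As $m\ge2r$, every $r$-set avoiding $y$ is disjoint from one of these. Hence (b) holds.

In the remaining case, $|\bigcap\mathcal B|\le r-1$ and $\bigcap\mathcal A_1=\emptyset$. By (4), $|\mathcal A_1|\le(r-1)S+R$ and $|\mathcal B|\le R$. Therefore
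$$\sum_i|\mathcal A_i|\le(r-1)S+tR.$$
Now apply (3). If $t<r$, the right side is less than $rS-R\le H$. If $t\ge r$, it is less than $(r-1)tS/r+tS/r=tS$. Both contradict the hypothesis. ∎

## 4. Proof of Theorem 1

Suppose that $|\mathcal F|\ge\max\{|\mathcal E_0|,|\mathcal E_1|\}$. It suffices to show that $\mathcal F$ is contained in a copy of $\mathcal E_0$ or $\mathcal E_1$.

Since $|\mathcal F|\ge\binom mk$, Lemma 2 applies. Let $T$ and $U$ be as in that lemma, so that $|U|=m=ks+k-2$.

*No matching covers two vertices of $T$.* Otherwise some matching with at most two edges does so. By Lemma 2, it extends to a matching covering at least
$$2+m-(k-1)=ks+1$$
vertices, which contradicts $\nu(\mathcal F)\le s$.

It follows that every edge has at most one vertex in $T$, and that the $t$ families
$$\mathcal A_x=\Bigl\{A\in\binom U{k-1}:A\cup\{x\}\in\mathcal F\Bigr\},\qquad x\in T,$$
are pairwise cross-intersecting. They are non-empty because $\mathcal F$ is non-trivial.

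Put $r=k-1$. Then $m=n-t\ge(6k^4-1)t\ge r^4$ and, in the notation of Lemma 3,
$$\sum_{x\in T}|\mathcal A_x|\ \ge\ |\mathcal F|-\binom mk\ \ge\ \max\{H+t-1,\ tS\}.$$
So Lemma 3 applies. In case (a), $\mathcal F$ is contained in a copy of $\mathcal E_0$. In case (b), it is contained in a copy of $\mathcal E_1$. ∎

**Remark.** Lemma 2 also gives a short proof of Frankl's theorem [3] that the Erdős Matching Conjecture holds when $n$ is close to $k(s+1)$. Let $n=ks+k-1+t$ with $1\le t\le n/(6k^4)$, and suppose that $\nu(\mathcal F)\le s$ and $|\mathcal F|\ge\binom{ks+k-1}k$. An edge meeting $T$ would extend to a matching covering at least $ks+1$ vertices. So no edge meets $T$, and $\mathcal F=\binom Uk$. Wider ranges for this statement are obtained in [6] and [1].
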